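# Homological algebra for Schwartz completions of Hecke algebras of arbitrary Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opdam and Solleveld proved that, for an affine Hecke algebra with positive parameters, Ext groups of tempered modules do not change on passing to the Schwartz completion. We extend this to all Coxeter groups of finite rank and all nonzero complex parameters. In this generality there are an $\ell^1$ and an $\ell^2$ Schwartz algebra, which coincide in the affine case. For the first, the comparison theorem holds for all modules. For the second, it holds whenever one of the two modules is nuclear, and it holds for all modules exactly when the Coxeter group has polynomial growth. We also prove the rapid decay inequality for all these Hecke algebras. For positive parameters we deduce that the discrete series is finite, with an explicit bound.

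## 1. Introduction

### Setting

Let $(W,S)$ be a Coxeter system with $S$ finite and length function $\ell$. Choose $p_s\in\mathbb C$ for $s\in S$, equal on conjugate generators. The Hecke algebra $H(W,p)$ has basis $(N_w)_{w\in W}$ and relations
$$N_uN_v=N_{uv}\ \text{ if }\ \ell(uv)=\ell(u)+\ell(v),\qquad N_s^2=1+p_sN_s .$$
In the usual notation $p_s=q_s^{1/2}-q_s^{-1/2}$. Thus every $q_s\in\mathbb C^\times$ is allowed, and positive $q$ corresponds to real $p$.

To include extended affine Hecke algebras, let $\Omega$ be a finitely generated virtually abelian group acting on $(W,S,p)$. Put $H=H(W,p)\rtimes\Omega$, with basis $N_g$ indexed by $g=w\omega\in W\rtimes\Omega$. Write $\langle w\omega\rangle=1+\ell(w)+|\omega|$, where $|\omega|$ is a word length.

For $r\in\{1,2\}$ let $\mathcal S_r$ be the completion of $H$ for the norms
$$\Big\|\sum a_gN_g\Big\|_{r,k}=\Big(\sum\langle g\rangle^{rk}|a_g|^r\Big)^{1/r},\qquad k=0,1,2,\dots$$
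Then $\mathcal S_1\subset\mathcal S_2$, with equality if $W$ has polynomial growth. In the affine case both are the usual Schwartz algebra $\mathcal S$.

An embedding of algebras is *isocohomological* if restriction is fully faithful on derived categories of bornological modules. In particular it then preserves all Ext groups (see §2).

### Known results

Opdam and Solleveld [OS1] proved that $H\to\mathcal S$ is isocohomological for affine Hecke algebras with positive parameters. They deduced Ext vanishing for the discrete series and a bound on its size. In the same setting they later computed formal degrees [OS2], and Ext groups of irreducible tempered modules [OS3].

Meyer proved the comparison theorem for reductive $p$-adic groups [M3]; see also [OS4]. He also proved it for the $\ell^1$ Schwartz algebras of groups with polynomial combings [M2], which covers $\mathcal S_1$ at $q=1$.

The inequality that places $\mathcal S_2$ inside the reduced $C^*$-algebra was known for affine $W$ [O], for right-angled $W$ [CKL], and for $q=1$ [F]. The finite-dimensional summands of Hecke von Neumann algebras of right-angled groups were determined in [Ga, RS].

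I know of no earlier comparison theorem for non-affine $W$ with $q\ne1$, or for affine $W$ with arbitrary complex parameters.

### New results

In Theorems A and B, the data $W$, $\Omega$ and the complex parameters $p$ are arbitrary.

**Theorem A (rapid decay).** *There are $C,k$ such that $\|ac\|_{2,0}\le C\|a\|_{2,k}\|c\|_{2,0}$ for all $a,c\in H$. The product of $H$ extends to jointly continuous products on $\mathcal S_1$ and $\mathcal S_2$.*

Call a Fréchet $H$-module *tempered* if the action extends to a jointly continuous action of $\mathcal S_2$. It is then also an $\mathcal S_1$-module. For real $p$, Theorem A shows that every representation of the reduced $C^*$-algebra of $H$ is tempered.

**Theorem B (comparison).**

1. *The embedding $H\to\mathcal S_1$ is isocohomological.*
2. *Let $U,V$ be tempered modules, at least one of which is a nuclear space (for example, finite-dimensional). Then restriction gives isomorphisms*
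$$\operatorname{Ext}^n_{\mathcal S_2}(U,V)\cong\operatorname{Ext}^n_H(U,V)\qquad(n\ge0).$$
*If $U$ is finite-dimensional, this also holds for the purely algebraic Ext groups and every abstract $\mathcal S_2$-module $V$.*
3. *The embedding $H\to\mathcal S_2$ is isocohomological if and only if every irreducible component of $W$ is finite or affine. Otherwise there is a linearly split extension of tempered modules that is not tempered.*

The main theorem of [OS1] is the case of B(1) with $W$ affine and $p$ real. Theorem B includes affine Hecke algebras at roots of unity. Finite-dimensional tempered modules exist for every $W$ when $|q|$ is large; an example is $N_s\mapsto-q^{-1/2}$.

For the applications, take $\Omega=1$ and $p$ real. A *discrete series representation* $\delta$ is an irreducible closed subrepresentation of the regular representation of $H$ on $\ell^2(W)$. We write $\operatorname{fd}(\delta)$ for its formal degree.

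Let $K$ be the order complex of the poset of subsets $T\subset S$, including $\emptyset$, for which $W_T=\langle T\rangle$ is finite. Let $H_T$ be the span of the $N_w$ with $w\in W_T$. For a simplex $\kappa=(T_0\subsetneq\dots\subsetneq T_n)$ of $K$ put $W_\kappa=W_{T_0}$ and $H_\kappa=H_{T_0}$. For a conjugacy class $\mathcal C$ of elements of finite order put
$$\mu(\mathcal C)=\sum_{\kappa}(-1)^{\dim\kappa}\frac{|\mathcal C\cap W_\kappa|}{|W_\kappa|}.$$
There are finitely many such classes, and $\mu(\mathcal C)$ is the rational Euler characteristic of the centralizer of an element of $\mathcal C$.

**Theorem C (discrete series).** *Let $W$ be arbitrary, $\Omega=1$ and $p$ real. Every discrete series representation $\delta$ is finite-dimensional and tempered. Moreover:*

1. *$\operatorname{Ext}^n_H(\delta,V)=\operatorname{Ext}^n_H(V,\delta)=0$ for every tempered $V$ and every $n>0$.*
2. *$\displaystyle\operatorname{fd}(\delta)=\sum_\kappa(-1)^{\dim\kappa}\sum_{\rho\in\operatorname{Irr}H_\kappa}[\delta|_{H_\kappa}:\rho]\operatorname{fd}(\rho)$.*
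3. *The number of inequivalent discrete series representations is at most the number of classes $\mathcal C$ with $\mu(\mathcal C)>0$.*

So the atomic part of every Hecke von Neumann algebra of finite rank is finite-dimensional. For affine $W$, C(3) is the bound of [OS1] by the number of elliptic classes.

The plan for B(1), a contraction supported on weak order intervals, is that of [OS1]. Their contraction uses the translation lattice, their estimates use polynomial growth, and their resolutions use semisimplicity of the $H_T$. We replace each of these ingredients.

## 2. Conventions and quoted results

We assume $\Omega=1$ except in §7, where the general case is reduced to this one. The letters $C,C'$ denote constants that may change from line to line.

**Homological algebra.** We use the conventions of [M1] and [OS1, Appendix]. The algebra $H$ has the fine bornology, and Fréchet spaces have the precompact bornology. On Fréchet spaces, bounded linear maps are the continuous ones, and $\hat\otimes$ is the completed projective tensor product.

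Extensions and resolutions must have bounded linear splittings. The groups $\operatorname{Ext}_A$ are computed from any resolution by free modules $A\hat\otimes Y$. For finite-dimensional $U$, $\operatorname{Ext}_H(U,V)$ is the ordinary algebraic Ext.

By [M1, Theorem 35], each of the following is equivalent to $H\to A$ being isocohomological:

- $A\hat\otimes_H^{\mathbb L}A\to A$ is an isomorphism;
- $\mathbb R\mathrm{Hom}_A(U,V)\to\mathbb R\mathrm{Hom}_H(U,V)$ is an isomorphism for all bornological $A$-modules $U,V$.

**Coxeter groups.** Let $I(w)$ be the set of reflections $t$ with $\ell(tw)<\ell(w)$. Write $u\le w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$. This weak order is equivalent to $I(u)\subset I(w)$. Each $N_u$ is invertible, and
$$N_u^{-1}N_w=N_{u^{-1}w}\qquad\text{if }u\le w. \tag{2.1}$$
The functional $\operatorname{tr}(\sum a_wN_w)=a_e$ is a trace, with $\operatorname{tr}(N_xN_y)=\delta_{xy,e}$. Write $N_xN_y=\sum_zf_{x,y}^zN_z$.

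We use the following results, valid for every Coxeter system of finite rank.

- **(Q1)** (Chen–Hu [CH, Theorem 1.3].) If all $p_s=v-v^{-1}$, with $v$ an indeterminate, the degrees in $v$ of the $f^z_{x,y}$ are bounded by an integer $b$.
- **(Q2)** (Fendler [F].) There are $C,k_0$ such that group convolution on $W$ satisfies $\|a*c\|_{2,0}\le C\|a\|_{2,k_0}\|c\|_{2,0}$.
- **(Q3)** (Moussong; see [D, Chapter 12].) The Davis complex has a $W$-invariant complete CAT(0) metric.
- **(Q4)** (Niblo–Reeves [NR].) Say that reflections $t,t'$ *cross* if $I(w)\cap\{t,t'\}$ takes all four possible values as $w$ varies. The size of a set of pairwise crossing reflections is bounded by a constant $n_0$.
- **(Q5)** (de la Harpe [H].) $W$ has polynomial growth if and only if all its irreducible components are finite or affine.

## 3. Rapid decay

Fix a reduced word for each $x\in W$. Let $\Gamma(x)\subset W$ be the set of elements obtained by deleting at most $b$ letters from it. Then $|\Gamma(x)|\le\langle x\rangle^b$, and the elements of $\Gamma(x)$ have length at most $\ell(x)$.

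For $a\in H$ define a function on $W$ by
$$\tilde a(g)=\max\{|a_x|: g\in\Gamma(x)\}.$$
Bounding the square of the maximum by the sum of the squares gives
$$\|\tilde a\|_{2,k}\le\|a\|_{2,k+b}. \tag{3.1}$$

**Lemma 3.1.** *Let $M=\max(1,\max_s|p_s|)^b$. If $f^z_{x,y}\neq0$, then $zy^{-1}\in\Gamma(x)$ and $x^{-1}z\in\Gamma(y)$. Moreover*
$$\sum_z|f_{x,y}^z|\le M\langle x\rangle^b,\qquad\sum_x|f_{x,y}^z|\le M\langle y\rangle^b,\qquad\sum_y|f_{x,y}^z|\le M\langle z\rangle^b .$$

*Proof.* We have $N_sN_y=N_{sy}$ if $\ell(sy)>\ell(y)$, and $N_sN_y=N_{sy}+p_sN_y$ otherwise. Applying this along the chosen word $x=s_1\cdots s_n$ gives
$$N_xN_y=\sum_{J\in\mathcal J(x,y)}\Big(\prod_{j\in J}p_{s_j}\Big)N_{x_Jy}. \tag{3.2}$$
Here $x_J$ is the word with the positions in $J$ deleted, and $\mathcal J(x,y)$ is a family of subsets of $\{1,\dots,n\}$ that does not depend on $p$.

For $p_s=v-v^{-1}$, the term indexed by $J$ has degree $|J|$ and leading coefficient $1$. Terms of top degree therefore cannot cancel, and (Q1) gives $|J|\le b$ for all $J\in\mathcal J(x,y)$. This proves $zy^{-1}\in\Gamma(x)$ and the first inequality. The other assertions follow from the cyclic symmetry
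$$f_{x,y}^z=\operatorname{tr}(N_xN_yN_{z^{-1}})=f_{y,z^{-1}}^{x^{-1}}=f_{z^{-1},x}^{y^{-1}}.\qquad\square$$

**Proof of Theorem A.** If $f^z_{x,y}\ne0$ then $\langle z\rangle\le\langle x\rangle\langle y\rangle$. So Lemma 3.1 gives $\|ac\|_{1,k}\le M\|a\|_{1,k+b}\|c\|_{1,k}$, which settles $\mathcal S_1$.

The lemma also gives
$$\sum_{x,y}|a_x||c_y||f_{x,y}^z|\le M\sum_y\tilde a(zy^{-1})\,\langle y\rangle^b|c_y| .$$
The right side is a group convolution. Apply this with $\langle x\rangle^ka_x$ and $\langle y\rangle^kc_y$ in place of $a_x$ and $c_y$, and use (Q2) and (3.1). With $m=k_0+b$ we get
$$\|ac\|_{2,k}\le C\|a\|_{2,k+m}\|c\|_{2,k+m}. \tag{3.3}$$
So the product extends to $\mathcal S_2$.

It remains to remove the weight on $c$ when $k=0$. By (3.2), the structure constants for $p$ are dominated by those for $(|p_s|)_s$, so we may assume $p$ real. Then $H$ acts on $\ell^2(W)$ by bounded left and right multiplications, and $N_w^*=N_{w^{-1}}$. Let $\mathcal N$ be the von Neumann algebra generated by the left multiplications. The vector $N_e$ is cyclic for the right multiplications, hence separating for $\mathcal N$. By the spectral theorem, a self-adjoint $h\in H$ therefore has operator norm
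$$\|h\|_{\rm op}=\lim_j x_j^{2^{-j}},\qquad x_j=\|h^{2^j}\|_{2,0}.$$
If $h$ is supported on $\{\langle w\rangle\le R\}$, then $h^{2^j}$ is supported on $\{\langle w\rangle\le2^jR\}$. So (3.3) gives $x_{j+1}\le C(2^jR)^{2m}x_j^2$, and
$$\|h\|_{\rm op}\le x_0\prod_{j\ge0}\big(C(2^jR)^{2m}\big)^{2^{-j-1}}=C(2R)^{2m}\|h\|_{2,0}.$$
Split a general $a$ according to length, and split each piece into real and imaginary parts. Cauchy–Schwarz then gives $\|a\|_{\rm op}\le C'\|a\|_{2,2m+1}$. $\square$

## 4. A contraction of the Davis complex

The Davis complex $\Sigma$ is the order complex of the poset of cosets $wW_T$ with $W_T$ finite. It is locally finite and is the union of the translates $wK$. Let $o$ be the vertex $\{e\}$.

Every simplex has the form $\sigma=w\kappa$. Its *type* $\kappa\subset K$ is unique, and $w$ is unique modulo $W_\kappa$. Let $w_\sigma$ be the shortest choice of $w$. If $\sigma\subset uK$, then $u\in w_\sigma W_\kappa$, so $w_\sigma\le u$. Hence
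$$\Sigma_w:=\bigcup_{u\le w}uK$$
consists of the simplices $\sigma$ with $w_\sigma\le w$. Also $w_{\sigma'}\le w_\sigma$ for every face $\sigma'$ of $\sigma$.

**Lemma 4.1.** *$\Sigma_w$ is convex for the CAT(0) metric.*

*Proof.* For a reflection $t$, let $\Sigma_t^+$ be the union of the $uK$ with $t\notin I(u)$. The closed half-spaces $\Sigma_t^+$ and $t\Sigma_t^+$ cover $\Sigma$ and meet in the fixed set of $t$. That set is convex, so a geodesic cannot leave $\Sigma_t^+$ and return. Thus $\Sigma_t^+$ is convex.

A simplex $\sigma$ lies in $\Sigma_t^+$ exactly when $t\notin I(w_\sigma)$. Therefore $\Sigma_w=\bigcap_{t\notin I(w)}\Sigma_t^+$. $\square$

Let $C_*(\Sigma)$ be the augmented simplicial chain complex, with $C_{-1}=\mathbb C$. Write $|\cdot|_1$ for the $\ell^1$ norm of a chain.

**Proposition 4.2.** *There is a linear map $\gamma:C_*(\Sigma)\to C_{*+1}(\Sigma)$ with $\partial\gamma+\gamma\partial=1$ and $\gamma(1)=o$, whose coefficients $\gamma(\sigma)=\sum_\tau\gamma_{\sigma\tau}\tau$ satisfy*
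$$\gamma_{\sigma\tau}\ne0\ \Rightarrow\ w_\tau\le w_\sigma,\qquad\qquad\sum_\tau|\gamma_{\sigma\tau}|\le C\langle w_\sigma\rangle .$$

*Proof.* We discretize the geodesic contraction to $o$, in the spirit of the combing argument of [M2]. Let $B(x,R)$ denote a closed ball.

*Step 1: uniform filling.* For every $R$ there are $R',L$ with the following property. If $x\in\Sigma_w$ and $z$ is a reduced cycle supported in $\Sigma_w\cap B(x,R)$, then $z=\partial c$ for a chain $c$ supported in $\Sigma_w\cap B(x,R')$ with $|c|_1\le L|z|_1$.

Indeed, $\Sigma_w\cap B(x,R)$ is convex, hence contractible. So $z$ bounds in the subcomplex formed by the closed simplices of $\Sigma_w$ that meet $B(x,R)$. These subcomplexes have bounded diameter and boundedly many vertices, uniformly in $x$ and $w$. They thus fall into finitely many isomorphism types, which gives $L$.

*Step 2: a chain map.* For $t\ge0$, let $h(t,x)$ be the point of the geodesic $[o,x]$ at distance $\min(t,d(o,x))$ from $o$. The map $h(t,\cdot)$ is the nearest point projection onto $B(o,t)$. Hence
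$$d(h(t,x),h(t',x'))\le|t-t'|+d(x,x').$$
Give $[0,\infty)\times\Sigma$ the cells $c=J\times\sigma$, where $J=\{j\}$ or $[j,j+1]$ for an integer $j\ge0$. The sets $h(c)$ have diameter at most some constant $\rho$. By Lemma 4.1, $h(c)\subset\Sigma_{w_\sigma}$. Choose $x_c\in h(c)$.

We construct an augmentation-preserving chain map $\Phi$ from the cellular chains of $[0,\infty)\times\Sigma$ to $C_*(\Sigma)$, and constants $R_n,L_n$, such that every $n$-cell $c=J\times\sigma$ satisfies
$$\operatorname{supp}\Phi(c)\subset\Sigma_{w_\sigma}\cap B(x_c,R_n),\qquad|\Phi(c)|_1\le L_n. \tag{4.1}$$

On $\{0\}\times\Sigma$, let $\Phi$ be induced by the constant map to $o$. On the subcomplex of cells with $\sigma\subset B(o,\min J)$, let $\Phi$ be induced by the projection to $\Sigma$. There $\Phi(\{j\}\times\sigma)=\sigma$ and $\Phi([j,j+1]\times\sigma)=0$. The two prescriptions agree on their only common cell $\{0\}\times o$. They satisfy (4.1) provided $R_n\ge\rho$ and $L_n\ge1$.

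Send each remaining vertex $c$ to a vertex of a simplex of $\Sigma_{w_\sigma}$ containing $x_c$. Now let $c$ be a remaining $n$-cell, and assume $\Phi$ is defined in lower degrees. Then $\Phi(\partial c)$ is a reduced cycle supported in $\Sigma_{w_\sigma}\cap B(x_c,R_{n-1}+\rho)$, of norm at most $(n+2)L_{n-1}$. Let $\Phi(c)$ be a filling given by Step 1. This completes the induction.

*Step 3.* Put
$$\gamma(\sigma)=\sum_{j\ge0}\Phi([j,j+1]\times\sigma).$$
The terms vanish once $\sigma\subset B(o,j)$, so at most $C\langle w_\sigma\rangle$ of them are nonzero. Both conditions on the coefficients now follow from (4.1). Telescoping gives
$$\partial\gamma\sigma+\gamma\partial\sigma=\sigma$$
when $\dim\sigma>0$. For a vertex $\sigma$ it gives $\partial\gamma\sigma=\sigma-o$, while $\gamma\partial\sigma=o$. $\square$

## 5. The comparison theorems

### 5.1 A relative resolution

Let $A$ be $H$, $\mathcal S_1$ or $\mathcal S_2$, and let $U$ be a Fréchet $A$-module. Let $A^\kappa$ be the closed span of those $N_w$ for which $w$ is shortest in $wW_\kappa$. Then $A=A^\kappa\otimes H_\kappa$ is a free right $H_\kappa$-module. Similarly $A$ is a free left $H_\kappa$-module. Put
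$$P_n(A,U)=\bigoplus_{\dim\kappa=n}A\hat\otimes_{H_\kappa}U=\bigoplus_{\dim\kappa=n}A^\kappa\hat\otimes U .$$
If $\kappa'$ is a face of $\kappa$, then $H_\kappa\subset H_{\kappa'}$. The alternating sums of the resulting quotient maps make $P_*(A,U)$ a complex of $A$-modules. The action map augments it to $U$.

**Proposition 5.1.** *The augmented complex $P_*(A,U)\to U$ has a bounded linear contraction in each of these cases: (i) $A=H$; (ii) $A=\mathcal S_1$; (iii) $A=\mathcal S_2$ and $U$ is nuclear.*

*Proof.* For a simplex $\sigma$ of type $\kappa$, write $[\sigma,\xi]=N_{w_\sigma}\otimes\xi$ in the summand indexed by $\kappa$. Following Kato [K] and [OS1], consider
$$C_*(\Sigma)\otimes U\to P_*(H,U),\qquad w\kappa\otimes\xi\mapsto N_w\otimes N_w^{-1}\xi .$$
This does not depend on the choice of $w$ in $w_\sigma W_\kappa$, because $N_{w_\sigma x}=N_{w_\sigma}N_x$ for $x\in W_\kappa$. So it commutes with the face maps and the augmentation. It is an isomorphism, since it sends $\sigma\otimes\xi$ to $[\sigma,N_{w_\sigma}^{-1}\xi]$.

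Transport $\gamma\otimes1$ along this isomorphism. By (2.1) we obtain the contraction
$$\tilde\gamma(\xi)=[o,\xi],\qquad\tilde\gamma[\sigma,\xi]=\sum_\tau\gamma_{\sigma\tau}\,[\tau,N_{w_\tau^{-1}w_\sigma}\xi].$$
This proves (i).

In cases (ii) and (iii), $\mathcal S_r\hat\otimes U$ is the space of sums $\sum N_w\otimes\xi_w$ for which all the seminorms
$$\Big(\sum_w\langle w\rangle^{rk}\nu(\xi_w)^r\Big)^{1/r}$$
are finite. Here $\nu$ runs over the continuous seminorms of $U$. For $r=1$ this is the identity $\ell^1\hat\otimes X=\ell^1(X)$. For $r=2$ these seminorms lie between the injective and projective tensor seminorms, which define the same topology because $U$ is nuclear.

Continuity of the action therefore says that for every $\nu$ there are $k,\nu'$ with
$$\nu\Big(\sum_vN_v\xi_v\Big)^r\le\sum_v\langle v\rangle^{rk}\nu'(\xi_v)^r. \tag{5.1}$$

Take a finite sum $\sum_\sigma[\sigma,\xi_\sigma]$ over simplices of one type, so that the $w_\sigma$ are distinct. Its image under $\tilde\gamma$ is $\sum_\tau[\tau,\eta_\tau]$, where
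$$\eta_\tau=\sum_\sigma\gamma_{\sigma\tau}N_{w_\tau^{-1}w_\sigma}\xi_\sigma .$$
When $\gamma_{\sigma\tau}\neq0$, both $\langle w_\tau\rangle$ and $\langle w_\tau^{-1}w_\sigma\rangle$ are at most $\langle w_\sigma\rangle$. By (5.1) and Proposition 4.2, for every $m$,
$$\sum_\tau\langle w_\tau\rangle^{rm}\nu(\eta_\tau)^r\le\sum_{\sigma,\tau}|\gamma_{\sigma\tau}|^r\langle w_\sigma\rangle^{r(m+k)}\nu'(\xi_\sigma)^r\le C\sum_\sigma\langle w_\sigma\rangle^{r(m+k+1)}\nu'(\xi_\sigma)^r .$$
There are finitely many types, so $\tilde\gamma$ extends continuously to $P_*(\mathcal S_r,U)$. It remains a contraction by density. $\square$

### 5.2 A free resolution

For complex parameters $H_\kappa$ need not be semisimple, so $P_n(A,U)$ need not be projective. We therefore form the double complex
$$F_{n,j}(A,U)=\bigoplus_{\dim\kappa=n}A\hat\otimes H_\kappa^{\otimes j}\hat\otimes U\qquad(n,j\ge0).$$
The differential in $j$ is the bar differential over $H_\kappa$. The differential in $n$ is the alternating sum of the maps induced by the inclusions $H_\kappa\subset H_{\kappa'}$. The total complex has the form
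$$F_m(A,U)=A\hat\otimes E_m\hat\otimes U,$$
where $E_m$ is finite-dimensional and independent of $A$ and $U$.

Since $A$ is free over each $H_\kappa$, the $n$-th column, augmented by $P_n(A,U)$, has a bounded contraction. So the cone of $F_*(A,U)\to P_*(A,U)$ has a finite filtration, split in each degree, with contractible quotients. The cone is therefore contractible. Hence, *in each case of Proposition 5.1, $F_*(A,U)$ is a free resolution of $U$.*

**Proof of B(1).** The complex $F_*(H,\mathcal S_1)$ is a free $H$-resolution of $\mathcal S_1$. So $\mathcal S_1\hat\otimes^{\mathbb L}_H\mathcal S_1$ is represented by
$$\mathcal S_1\hat\otimes_HF_*(H,\mathcal S_1)=F_*(\mathcal S_1,\mathcal S_1).$$
By case (ii) this is a resolution of $\mathcal S_1$. This is the first criterion of §2. $\square$

**Proof of B(2) for nuclear $U$.** The map $F_*(H,U)\to F_*(\mathcal S_2,U)$ lifts the identity of $U$. It induces an isomorphism of complexes
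$$\operatorname{Hom}_{\mathcal S_2}(F_*(\mathcal S_2,U),V)\to\operatorname{Hom}_H(F_*(H,U),V),$$
because both sides equal $\operatorname{Hom}(E_*\otimes U,V)$. Taking cohomology gives the claim.

If $U$ is finite-dimensional, both resolutions consist of algebraically free modules of finite rank. The same argument then applies to algebraic Ext and any abstract module $V$. $\square$

### 5.3 Proof of B(2) for nuclear $V$

We start with a consequence of nuclearity. Let $Y$ be a Fréchet space and let $B:\mathcal S_2\times Y\to V$ be continuous and bilinear. Then for every continuous seminorm $\nu$ on $V$ there are $k$ and a continuous seminorm $\lambda$ on $Y$ with
$$\sum_w\langle w\rangle^{-2k}\nu(B(N_w,y))^2\le\lambda(y)^2. \tag{5.2}$$
Indeed, nuclearity gives equicontinuous functionals $\psi_j$ and numbers $c_j\ge0$ with $\sum c_j\le1$ and $\nu\le\sum c_j|\psi_j|$. Hence $\nu^2\le\sum c_j|\psi_j|^2$. Choose $k,\lambda$ such that $|\psi_jB(a,y)|\le\|a\|_{2,k}\lambda(y)$ for all $j$. Hilbert space duality gives (5.2) with $|\psi_j|$ in place of $\nu$. Now sum against the $c_j$.

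**Claim.** *For $Z=\mathcal S_2\hat\otimes Y$ we have $\operatorname{Ext}_H^n(Z,V)=0$ for all $n>0$.*

Compute Ext using $F_*(H,Z)$. As $Z$ is a free left $H_\kappa$-module, the columns of $\operatorname{Hom}_H(F_{*,*}(H,Z),V)$ have cohomology only in degree $0$. So $\operatorname{Ext}_H^*(Z,V)$ is the cohomology of
$$Q^n=\bigoplus_{\dim\kappa=n}\operatorname{Hom}_{H_\kappa}(Z,V).$$
Augment this complex by $Q^{-1}=\operatorname{Hom}_H(Z,V)$, which equals $\operatorname{Hom}(Y,V)$ by density.

An element $\phi=(\phi^\kappa)\in Q^n$ is determined by the maps
$$\phi_\sigma(y)=\phi^\kappa(N_{w_\sigma^{-1}}\otimes y),\qquad\sigma\text{ of type }\kappa .$$
A family $(\phi_\sigma)$ arises in this way if and only if for every $\nu$ there are $k,\lambda$ with
$$\sum_\sigma\langle w_\sigma\rangle^{-2k}\nu(\phi_\sigma y)^2\le\lambda(y)^2. \tag{5.3}$$
Necessity is (5.2), and sufficiency is Cauchy–Schwarz.

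Send $\phi$ to the cochain whose value on $w\kappa$ is
$$y\mapsto(N_{w^{-1}})^{-1}\phi^\kappa(N_{w^{-1}}\otimes y).$$
As in §5.1, this value does not depend on the representative $w$. So $Q^*$ embeds as a subcomplex of the augmented cochain complex of $\Sigma$ with coefficients in $\operatorname{Hom}(Y,V)$. That complex is contracted by the transpose $\gamma^*$, and it suffices to show that $\gamma^*$ preserves $Q^*$.

On $Q^0$ we have $\gamma^*\phi=\phi_o\in Q^{-1}$. In higher degrees, the support condition in Proposition 4.2 gives
$$(\gamma^*\phi)_\sigma=\sum_\tau\gamma_{\sigma\tau}N_{w_\sigma^{-1}w_\tau}\phi_\tau .$$
Given $\nu$, apply (5.2) to the action on $V$ to get $k,\nu'$ with $\sum_v\langle v\rangle^{-2k}\nu(N_v\xi)^2\le\nu'(\xi)^2$. Then choose $k',\lambda$ as in (5.3) for $\phi$ and $\nu'$. By Cauchy–Schwarz and Proposition 4.2,
$$\begin{aligned}
\sum_\sigma\langle w_\sigma\rangle^{-2(k+k'+1)}\nu((\gamma^*\phi)_\sigma y)^2
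&\le C\sum_{\sigma,\tau:\ w_\tau\le w_\sigma}\langle w_\sigma\rangle^{-2(k+k')}\nu(N_{w_\sigma^{-1}w_\tau}\phi_\tau y)^2\\
&\le C'\sum_\tau\langle w_\tau\rangle^{-2k'}\sum_v\langle v\rangle^{-2k}\nu(N_v\phi_\tau y)^2\\
&\le C'\lambda(y)^2 .
\end{aligned}$$
The second step uses that, for fixed $\tau$, each $v=w_\sigma^{-1}w_\tau$ comes from at most one $\sigma$ of each type. Thus $\gamma^*\phi$ satisfies (5.3), and the Claim is proved.

Now let $U$ be any tempered module. Consider the linearly split extension of tempered modules
$$0\to U'\to\mathcal S_2\hat\otimes U\to U\to0 .$$
The functors $\operatorname{Hom}_H(-,V)$ and $\operatorname{Hom}_{\mathcal S_2}(-,V)$ agree on tempered modules by density. Both kinds of higher Ext vanish on the middle term. The long exact sequences now prove the comparison for all tempered $U$, by induction on the degree. $\square$

## 6. Sharpness: proof of B(3)

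If $W$ has polynomial growth, then $\mathcal S_2=\mathcal S_1$ and B(1) applies. For the converse we construct a self-extension of the left $H$-module $\mathcal S_2$. One of its matrix coefficients will be the indicator function of the set of reflections.

**A derivation.** Define bilinear forms $\beta$ and $\beta_a$ (for $a\in H$) on $H$ by
$$\beta(N_u,h)=\sum_{t\in I(u)}\operatorname{tr}(N_uhN_t),\qquad\beta_a(g,h)=\beta(ga,h)-\beta(g,ah).$$
Let $D(a)h$ be the formal linear combination of the $N_w$ determined by
$$\operatorname{tr}(g\cdot D(a)h)=\beta_a(g,h)\quad\text{for all }g\in H.$$
The identity $\beta_{aa'}(g,h)=\beta_{a'}(ga,h)+\beta_a(g,a'h)$ says that
$$D(aa')h=a\,D(a')h+D(a)(a'h). \tag{6.1}$$

**Each $D(a)$ is continuous on $\mathcal S_2$.** Let $s\in S$, $u\in W$ and $t=usu^{-1}$. Suppose first that $\ell(us)>\ell(u)$. Then $I(us)=I(u)\sqcup\{t\}$, $N_uN_s=N_{us}$ and $N_{us}N_s=N_u+p_sN_{us}$. Substituting in the definition gives
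$$\beta_{N_s}(N_u,h)=\operatorname{tr}(N_{us}hN_t),\qquad\beta_{N_s}(N_{us},h)=-\operatorname{tr}(N_uhN_t).$$
Hence for every $u\in W$, the coefficient of $N_{u^{-1}}$ in $D(N_s)h$ is
$$\pm\sum_vh_v\,f_{us,v}^{\,t},\qquad t=usu^{-1}.$$
By Lemma 3.1, a nonzero term requires $u^{-1}=(us)^{-1}t\in\Gamma(v)$. The same lemma gives $\sum_v|f^t_{us,v}|\le M\langle t\rangle^b\le M(2\langle u\rangle)^b$. So the coefficient has absolute value at most $M(2\langle u\rangle)^b\,\tilde h(u^{-1})$. By (3.1),
$$\|D(N_s)h\|_{2,k}\le2^bM\,\|h\|_{2,k+2b}.$$
By (6.1), every $D(a)$ therefore extends to a continuous operator on $\mathcal S_2$.

**The extension.** Let $H$ act on $X=\mathcal S_2\oplus\mathcal S_2$ by
$$a(x,y)=(ax+D(a)y,\ ay).$$
This is a linearly split self-extension of $\mathcal S_2$. Since $I(e)=\emptyset$,
$$\operatorname{tr}(D(N_w)1)=\beta(N_w,1)=\sum_{t\in I(w)}\operatorname{tr}(N_wN_t)=\begin{cases}1&\text{if }w\text{ is a reflection},\\0&\text{otherwise.}\end{cases}$$

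Suppose that $X$ is tempered. Then $a\mapsto\operatorname{tr}(D(a)1)$ is bounded for some norm $\|\cdot\|_{2,k}$. Thus $\sum_t\langle t\rangle^{-2k}<\infty$, the sum being over all reflections. So the number $R(n)$ of reflections of length at most $n$ is polynomially bounded.

We show that this forces polynomial growth of $W$. Partially order the reflections by declaring $t\preceq t'$ if $t'\in I(w)$ implies $t\in I(w)$ for all $w$. This relation is antisymmetric because, for each $t$, two of the sets $I(w)$ differ exactly in $t$.

Each $I(w)$ is a finite lower set, so its maximal elements determine it, and hence determine $w$. Two distinct maximal elements cross: $e$ and $w$ give two of the four values in (Q4), and incomparability gives the other two. So $w$ is determined by at most $n_0$ reflections, each of length at most $2\ell(w)$. Therefore
$$\#\{w:\ell(w)\le n\}\le(1+R(2n))^{n_0},$$
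and $W$ has polynomial growth.

By (Q5), if some component of $W$ is neither finite nor affine, then $X$ is not tempered. In particular the extension does not split, so
$$\operatorname{Ext}^1_H(\mathcal S_2,\mathcal S_2)\neq0=\operatorname{Ext}^1_{\mathcal S_2}(\mathcal S_2,\mathcal S_2).\qquad\square$$

## 7. General $\Omega$

We adapt the device used in [OS1] for non-semisimple root data. Choose a normal subgroup $\mathbb Z^d\subset\Omega$ of finite index that acts trivially on $W$. Then $G_0=W\times\mathbb Z^d$ is normal of finite index in two groups:

- the given group $W\rtimes\Omega$;
- the Coxeter group $W\times D_\infty^d$, where the new generators get parameter $p=0$.

Theorems A and B have been proved for the second group, which has polynomial growth exactly when $W$ does. So it suffices to transfer them in both directions between $G_0$ and $G$, where $G$ is either of the two groups.

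Let $A_0\subset A$ be the Hecke algebras of $G_0\subset G$, or their completions $\mathcal S_r$. Then $A=\bigoplus_gN_gA_0$, where $g$ runs over finitely many coset representatives in $\Omega$ or $D_\infty^d$. Left and right multiplication by $N_g$ permute the basis and change the weights by bounded factors. Hence Theorem A transfers in both directions, and $A$ is a crossed product of $A_0$ by the finite group $G/G_0$.

The functor $\operatorname{Ind}U_0=\bigoplus_gN_g\otimes U_0$ is the same for the Hecke algebra and for its completions. Both Ind and Res preserve free resolutions, Fréchet spaces, nuclearity and finite dimension. The adjunction
$$\mathbb R\mathrm{Hom}_A(\operatorname{Ind}U_0,V)\cong\mathbb R\mathrm{Hom}_{A_0}(U_0,\operatorname{Res}V)$$
commutes with the comparison maps.

By averaging over $G/G_0$, any $A$-module $U$ is a direct summand of $\operatorname{Ind}\operatorname{Res}U$. So the comparison map for $(U,V)$ is a retract of the one for $(\operatorname{Res}U,\operatorname{Res}V)$.

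Any $A_0$-module $V_0$ is a direct summand of $\operatorname{Res}\operatorname{Ind}V_0$. So the comparison map for $(U_0,V_0)$ is a retract of the one for $(\operatorname{Ind}U_0,\operatorname{Ind}V_0)$.

These statements also hold for abstract modules. Retracts of isomorphisms are isomorphisms, so B(1) and B(2) transfer in both directions. So does surjectivity of the comparison map on $\operatorname{Ext}^1$ for all tempered pairs. That surjectivity says exactly that all linearly split extensions of tempered modules are tempered, which gives B(3). This completes the proofs of Theorems A and B. $\square$

## 8. The discrete series: proof of Theorem C

Let $p$ be real and $\Omega=1$. The trace extends to a faithful normal tracial state on $\mathcal N$, and $\mathcal S_2\subset\mathcal N$ by Theorem A.

A discrete series representation $\delta$ is a normal irreducible representation of $\mathcal N$. So there is a central projection $e_\delta$ such that $\delta$ identifies $e_\delta\mathcal N$ with all bounded operators on the representation space. As $\mathcal N$ is finite, $\delta$ is finite-dimensional. It is tempered by Theorem A. The formal degree is defined by $\operatorname{tr}=\operatorname{fd}(\delta)\operatorname{Tr}\circ\,\delta$ on $e_\delta\mathcal N$.

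**Lemma 8.1.** *$e_\delta\mathcal N\subset\mathcal S_2$.*

*Proof.* For $x\in e_\delta\mathcal N$, the vector $xN_e\in\ell^2(W)$ has coefficients $\operatorname{fd}(\delta)\operatorname{Tr}(\delta(N_w)^*\delta(x))$. So the numbers
$$c_n=\sum_{\ell(w)=n}\operatorname{Tr}\big(\delta(N_w)\delta(N_w)^*\big)$$
are summable. As $N_e$ is separating, it suffices to show that they decay exponentially.

We first show that $\sum c_nz^n$ is rational, by the classical argument for Poincaré series with matrix coefficients (cf. [Gy]). Define operators $R_w$ on matrices by $R_w(X)=\delta(N_w)X\delta(N_w)^*$. Then $R_{uv}=R_uR_v$ when lengths add. For each $T\subset S$, the formal power series
$$G_T=\sum_{w\in W_T}z^{\ell(w)}R_w$$
is invertible. For $T'\subset T$, the product $G_TG_{T'}^{-1}$ is the same sum restricted to those $w\in W_T$ with no right descent in $T'$.

If $W_T$ is infinite, no element has all of $T$ as right descents. Inclusion–exclusion then gives $\sum_{T'\subset T}(-1)^{|T'|}G_{T'}^{-1}=0$. If $W_T$ is finite, $G_T$ is a polynomial. By induction on $|T|$, every $G_T$ is rational.

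Hence $\sum c_nz^n=\operatorname{Tr}(G_S(\mathrm{id}))$ is rational. It is bounded on the open unit disc, so it has no pole on the closed disc. Its radius of convergence therefore exceeds $1$. $\square$

**Proof of C(1).** By the lemma, the matrix algebra $e_\delta\mathcal N$ is a direct factor of $\mathcal S_2$. So $\delta$ is both projective and injective over $\mathcal S_2$. Apply B(2) to the pairs $(\delta,V)$ and $(V,\delta)$. $\square$

**Proof of C(2).** We argue as Meyer does for $p$-adic groups [M3]. Each $H_\kappa$ is a finite-dimensional $C^*$-algebra, hence semisimple. By Proposition 5.1(iii), $P_*(\mathcal S_2,\delta)$ is then a finite resolution of the projective module $\delta$ by finitely generated projective modules. So in $K_0(\mathcal S_2)$,
$$[\delta]=\sum_\kappa(-1)^{\dim\kappa}\sum_\rho[\delta|_{H_\kappa}:\rho]\,[\mathcal S_2\varepsilon_\rho],$$
where $\varepsilon_\rho\in H_\kappa$ is a primitive idempotent for $\rho$. The trace sends $[\delta]$ to $\operatorname{fd}(\delta)$ and $[\mathcal S_2\varepsilon_\rho]$ to $\operatorname{fd}(\rho)$. $\square$

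**Proof of C(3).** For a finite-dimensional $H$-module $U$, the resolution $P_*(H,U)$ is projective. So for finite-dimensional $V$,
$$EP(U,V):=\sum_n(-1)^n\dim\operatorname{Ext}_H^n(U,V)=\sum_\kappa(-1)^{\dim\kappa}\dim\operatorname{Hom}_{H_\kappa}(U,V).$$

For $W_T$ finite, the algebras $H(W_T,\epsilon p)$ with $0\le\epsilon\le1$ form a continuous family of semisimple algebras. Following the irreducible characters along this family (Tits deformation) identifies $\operatorname{Irr}H_T$ with $\operatorname{Irr}W_T$. These identifications commute with restriction to subsets of $T$, because the multiplicities are continuous integer-valued functions of $\epsilon$. Thus $U$ determines characters $\chi_T^U$ of the finite groups $W_T$, compatible with restriction.

Let $x\in W$ have finite order. Its fixed set $\Sigma^x$ is a subcomplex, which is nonempty and convex by (Q3). For a vertex $wW_T$ of $\Sigma^x$, consider $\chi_T^U(w^{-1}xw)$. This number is the same at adjacent vertices, so it depends only on $x$. It defines a class function $\chi^U$ on the elements of finite order that extends every $\chi_T^U$. Hence
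$$EP(U,V)=\sum_\kappa\frac{(-1)^{\dim\kappa}}{|W_\kappa|}\sum_{x\in W_\kappa}\overline{\chi^U(x)}\chi^V(x)=\sum_{\mathcal C}\mu(\mathcal C)\,\overline{\chi^U(\mathcal C)}\chi^V(\mathcal C).$$
By C(1) and Schur's lemma, inequivalent discrete series representations give orthonormal vectors for this Hermitian form. Their number is at most the positive index of the form, which is $\#\{\mathcal C:\mu(\mathcal C)>0\}$. $\square$

Finally we justify the interpretation of $\mu$ given in §1, which is an instance of a formula of Brown [B]. Let $x\in\mathcal C$, with centralizer $Z_W(x)$. The $Z_W(x)$-orbits of simplices of type $\kappa$ in the contractible complex $\Sigma^x$ correspond to the $W_\kappa$-conjugacy classes in $\mathcal C\cap W_\kappa$. The stabilizers are conjugate to the corresponding centralizers in $W_\kappa$. Summing $(-1)^{\dim\kappa}/|\text{stabilizer}|$ over all orbits shows that $\mu(\mathcal C)$ is the rational Euler characteristic of $Z_W(x)$.

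For affine $W$ the centralizer is virtually abelian. So $\mu(\mathcal C)>0$ exactly when the centralizer is finite, that is, when $x$ is elliptic.
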